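\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tp}{\mathsf{T}}
\newcommand{\BlackBox}{\hfill\ensuremath{\blacksquare}}
\allowdisplaybreaks

\title{A subsampling principle for dependent data under local differential privacy with arbitrary interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Local differential privacy at level $\alpha$ typically turns $n$ independent observations into $n\alpha^2$ effective ones. For the covariances of a short-memory Gaussian time series, the effective number was recently shown to be $n\alpha^4$. We prove a general principle behind both facts. Whatever the joint law of the data, and however often the individuals interact, a private transcript is no more useful for estimation under quadratic loss than a random subsample that keeps each observation with probability $\alpha^2$. The same comparison holds for the Kullback--Leibler divergence. On finite alphabets with conditional probabilities bounded away from zero, a non-interactive mechanism gives the reverse comparison, up to a constant in the sampling rate. We then determine the cost of privacy in two further settings. Distinguishing two stationary processes that mix sufficiently fast takes of the order of $\alpha^{-2k}$ observations, where $k$ is the size of the smallest marginal on which they differ. For the Hurst index $H$ of fractional Gaussian noise, the minimax rate has a phase transition: the effective sample size is $n\alpha^4$ for $H<3/4$, and $n\alpha^{2/(2H-1)}\log^2(e/\alpha)$ for $H>3/4$.
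\end{abstract}

\section{Introduction}

Statistical studies often rely on data that their owners do not wish to disclose. Differential privacy \citep{dwork} limits, through a parameter $\alpha>0$, how much a published result may depend on any one record. In the local model, abbreviated $\alpha$-LDP, the records are never pooled, and each individual randomizes every message before sending it. For independent data, the basic tool for measuring the resulting loss is the inequality of \citet{djw}. It says, roughly, that $n$ private observations carry at most the information of $n\alpha^2$ original ones.

Many sensitive data sets are not independent. Successive meter readings, neighbouring sensors and respondents who recruit each other all produce dependent records, and the dependence is often the object of the study. We therefore consider a single vector $X=(X_1,\dots,X_n)$ with an arbitrary joint law, where $X_i$ is known only to the $i$-th individual.

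A mechanism is \emph{non-interactive} if each individual randomizes their value separately. It is \emph{sequentially interactive} if each individual speaks once, after seeing the earlier messages. It is \emph{fully interactive} if individuals may speak repeatedly, in an adaptive order, subject only to the privacy of the whole transcript \citep{jmnr}. For some problems, full interaction reduces the required sample size exponentially \citep{jmr}. \citet{duchirogers} give lower bounds under full interaction when the data are independent.

For a dependent series, the minimax theory has concentrated on Gaussian processes with summable covariances. \citet{kroll} estimated the spectral density at a rate governed by $n\alpha^4$, while his lower bound involved $n\alpha^2$. \citet{bkk} proved that $n\alpha^4$ is the right quantity for estimating a covariance coefficient without interaction. They noted that the inequalities for independent data do not cover dependence, proposed a recursive bound on the Fisher information in their place, and stated rates in $n\alpha^2$ for sequential mechanisms. \citet{ir} obtained the exact non-interactive rate for the spectral density. Most recently, \citet{ilr} showed that the $n\alpha^4$ lower bounds persist under sequential interaction, so that the $n\alpha^2$ rates cannot hold uniformly in $\alpha$. In a related model with independent copies of a vector whose components are privatized separately, \citet{ag} found that each component costs a factor $\alpha^2$.

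These time series lower bounds all pass through a Gaussian process with a single non-zero lag. They leave open what replaces the inequality of \citet{djw} under general dependence. They also leave open whether the exponent $4$ survives beyond Gaussian processes or beyond short memory.

\subsection{Our Contributions}

Let $S$ be a random subset of $\{1,\dots,n\}$ that contains each index independently with probability $\alpha^2\wedge1$, and write $X_S=(X_i)_{i\in S}$. Our main result, Theorem~\ref{thm:main}, states that the transcript $Z$ of any fully interactive $\alpha$-LDP mechanism satisfies
\begin{equation}\label{eq:intro}
\E\|U-\E[U\mid Z]\|^2\ \ge\ \E\|U-\E[U\mid S,X_S]\|^2,
\qquad
\KL(P^Z,P'^Z)\ \le\ \E\,\KL(P_S,P'_S).
\end{equation}
Here $U$ is any square-integrable quantity jointly distributed with $X$, and $P,P'$ are any two laws for $X$, with marginals $P_S,P'_S$ and transcript laws $P^Z,P'^Z$. No stationarity, mixing or smoothness is assumed, and there is no constant in front of either side. It follows that the private minimax quadratic risk is at least the non-private minimax risk with observations missing completely at random.

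This accounts for the known exponents. A single observation survives in $S$ with probability $\alpha^2$, whereas a covariance requires a pair, which survives with probability $\alpha^4$. The main divergence bounds of \citet{ir} and \citet{ilr} follow in a few lines, now for non-stationary Gaussian vectors as well (Corollary~\ref{cor:gauss}).

We show that \eqref{eq:intro} gives the true cost of privacy in the three settings of Table~\ref{tab}. In each, the lower bound allows full interaction and is attained without any interaction. Every even power of $\alpha$ occurs among weakly dependent processes. Under long memory, every real exponent strictly between $2$ and $4$ occurs.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{7.3cm}|ll|}
\hline
Problem & \multicolumn{2}{l|}{Effective sample under $\alpha$-LDP}\\
\hline
Any bounded parameter; finite alphabet with conditional probabilities bounded below & \multicolumn{2}{l|}{random subsample of rate $\asymp\alpha^2$}\\
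\hline
Testing two mixing processes that first differ on a marginal of size $k$ & $n\alpha^{2k}$ &\\
\hline
Hurst index of fractional Gaussian noise, & $n\alpha^4$ & if $H_0<3/4$\\
$H\in[H_0,H_1]\subset(1/2,1)$ & $n\alpha^4\log^3(e/\alpha)$ & if $H_0=3/4$\\
 & $n\alpha^{2/(2H_0-1)}\log^2(e/\alpha)$ & if $H_0>3/4$\\
\hline
\end{tabular}
\caption{Matching upper and lower bounds, up to constants, for $\alpha\le1$. See Corollary~\ref{cor:finite} and Theorems~\ref{thm:mixing} and~\ref{thm:hurstlow}.}
\label{tab}
\end{table}

Comparing a noisy channel with an erasure channel is an established idea in information theory. \citet{samorodnitsky} did so for binary noise, and \citet{pw} for general memoryless channels, by tensorizing the less noisy order. Combined with the contraction coefficient of \citet{az}, their result gives \eqref{eq:intro} for non-interactive mechanisms. That argument replaces one individual's channel at a time and can be adapted to a single sequential pass. It does not apply when individuals speak repeatedly, since an individual may then spend nearly the whole budget on each of many messages \citep{jmnr}. Our proof does not proceed message by message. It constructs a dual certificate for the quadratic risk from the final likelihood of the transcript. One step adapts the argument by which \citet{kov} showed that randomized response is optimal when each party holds one bit. To our knowledge, \eqref{eq:intro} under full interaction and the results in Table~\ref{tab} are new.

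\section{Private Mechanisms and Estimators}\label{sec:upper}

The observations take values in a standard Borel space $\mathcal X$, in which we fix a point $x^\circ$. We write $[n]=\{1,\dots,n\}$ and denote the imaginary unit by $\ii$. The symbols $\lesssim$ and $\asymp$ hide constants that depend on neither $n$ nor $\alpha$. The total variation distance $\TV$ is the largest difference between the probabilities of an event, and $\mathrm{Lap}(b)$ is the centered Laplace law with scale $b$.

A mechanism releases a transcript $Z=(Z_0,\dots,Z_T)$ with standard Borel components, where $T$ is finite but arbitrary. The variable $Z_0$ is public randomness. At step $t\ge1$, an individual $i_t$ is selected as a function of $Z_{0:t-1}$ and draws $Z_t$ from a kernel $Q_t(\cdot\mid X_{i_t},Z_{0:t-1})$. Let $Q(\cdot\mid x)$ be the law of $Z$ when $X=x$. The mechanism is $\alpha$-LDP if
\begin{equation}\label{eq:ldp}
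Q(\cdot\mid x)\le e^\alpha Q(\cdot\mid x')\quad\text{whenever $x,x'\in\mathcal X^n$ differ in one coordinate.}
\end{equation}
We denote this class by $\mathcal Q_\alpha$. It contains all sequentially interactive $\alpha$-LDP mechanisms, and in particular the class $\mathcal Q^{\mathrm{NI}}_\alpha$ of non-interactive ones.

Throughout, $U$ is a square-integrable random element of a real separable Hilbert space $\mathbb H$, jointly distributed with $X$. Given $(U,X)$, the transcript has law $Q(\cdot\mid X)$. For any observation $Y$ we put
$$\mmse(U\mid Y)=\E\|U-\E[U\mid Y]\|^2 .$$
We write $S\sim\Sub(\eta)$ if $S\subseteq[n]$ contains each index with probability $\eta$, independently across indices and of everything else.

Given a model $\mathcal P$ for $X$, a parameter $\vartheta:\mathcal P\to\mathbb H$ and a class $\mathcal Q$ of mechanisms, the private and the subsampled minimax risks are
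$$
\mathcal R(\mathcal Q)=\inf_{Q\in\mathcal Q}\inf_{\hat\vartheta}\sup_{P\in\mathcal P}\E\|\hat\vartheta(Z)-\vartheta(P)\|^2,
\qquad
\mathcal R^{\mathrm{sub}}(\eta)=\inf_{\hat\vartheta}\sup_{P\in\mathcal P}\E\|\hat\vartheta(S,X_S)-\vartheta(P)\|^2,
$$
where $S\sim\Sub(\eta)$. In the rest of this section, $\alpha\in(0,1]$.

\subsection{Privacy Mechanisms that Match a Subsample}

We use randomized response \citep{warner} in the following form. The $i$-th individual holds a value $Y_i$, and a probability measure $\nu_i$ is public. The individual releases
\begin{equation}\label{eq:rr}
Z_i=\begin{cases}Y_i&\text{with probability }\lambda,\\ \text{an independent draw from }\nu_i&\text{otherwise,}\end{cases}
\end{equation}
without revealing which case occurred.

\begin{theorem}\label{thm:rr}
Let $(U,X)$ have any joint law.
\begin{enumerate}
\item[i)] Let $Y=(Y_1,\dots,Y_n)$ be the output of a non-interactive $1$-LDP mechanism with kernels $K_i$. Then \eqref{eq:rr} with $\nu_i=K_i(\cdot\mid x^\circ)$ and $\lambda=\alpha/3$ is $\alpha$-LDP, and
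$$\mmse(U\mid Z)\le\mmse(U\mid S,Y_S),\qquad S\sim\Sub(\alpha^2/25).$$
\item[ii)] Suppose that $\mathcal X$ has $d\ge2$ elements and that, for some $\delta>0$, almost surely
\begin{equation}\label{eq:nonnull}
\Pr(X_i=x\mid X_j,\ j\ne i)\ge\delta\qquad\text{for all }i\in[n],\ x\in\mathcal X .
\end{equation}
Then \eqref{eq:rr} with $Y=X$, uniform $\nu_i$ and $\lambda=\alpha/(d+1)$ is $\alpha$-LDP, and
$$\mmse(U\mid Z)\le\mmse(U\mid S,X_S),\qquad S\sim\Sub\big(\delta\alpha^2/(3d)\big).$$
\end{enumerate}
\end{theorem}

Condition \eqref{eq:nonnull} does not require correlations to decay. It holds for Markov chains with initial and transition probabilities bounded below, for hidden Markov models with emission probabilities bounded below, and for Ising models with bounded local fields.

\subsection{Privacy Mechanism for Mixing Processes}\label{sec:mixup}

Let $P\ne P'$ be the laws of two stationary processes $(X_t)_{t\in\mathbb Z}$. Their \emph{order} $k$ is the smallest size of a set $A\subset\mathbb Z$ with $P_A\neq P'_A$. Under each law, consider the total variation distance between the joint law of $\big((X_t)_{t\le0},(X_t)_{t\ge j}\big)$ and the product of its two marginals. Let $\beta(j)$ be the larger of these two mixing coefficients.

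Product sets determine a law. Hence there are times $0=t_1<\dots<t_k$ and sets $A_1,\dots,A_k$ for which $p=\Pr(X_{t_1}\in A_1,\dots,X_{t_k}\in A_k)$ takes different values under $P$ and $P'$. The $i$-th individual releases $Z_{i,j}=\mathbf 1(X_i\in A_j)+\xi_{i,j}$ for $j=1,\dots,k$, with independent $\xi_{i,j}\sim\mathrm{Lap}(k/\alpha)$. This Laplace mechanism belongs to $\mathcal Q^{\mathrm{NI}}_\alpha$. We estimate $p$ by
$$\hat p=\frac1{n-t_k}\sum_{i=1}^{n-t_k}\prod_{j=1}^kZ_{i+t_j,j}$$
and select the hypothesis whose value of $p$ is closer to $\hat p$.

\begin{prop}\label{prop:test}
Suppose that $\beta(j)\to0$. There is a constant $C$, depending only on $P$ and $P'$, such that both error probabilities of this test are at most $1/3$ whenever $n\ge C\alpha^{-2k}$.
\end{prop}

\subsection{Privacy Mechanism for the Hurst Index}\label{sec:hurstup}

Fix $1/2<H_0<H_1<1$. Let $(X_t)$ be fractional Gaussian noise with unknown index $H\in[H_0,H_1]$. This is the centered stationary Gaussian process with covariances
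$$\sigma_j=\tfrac12\big(|j+1|^{2H}-2|j|^{2H}+|j-1|^{2H}\big),$$
which are not summable. Put $\Lambda=\log(e/\alpha)$, $\gamma=2/(2H_0-1)$ and
$$
J_\alpha=\begin{cases}\alpha^4,&H_0<3/4,\\ \alpha^4\Lambda^3,&H_0=3/4,\\ \alpha^\gamma\Lambda^2,&H_0>3/4.\end{cases}
$$
Like \citet{ir}, we use a bounded transformation in place of a growing truncation level. Each individual releases
$$Z_t=\exp(\ii X_t)+\xi_t,$$
where the real and imaginary parts of the $\xi_t$ are independent $\mathrm{Lap}(3/\alpha)$ variables. The unit circle has $\ell_1$ diameter $2\sqrt2<3$, so this mechanism belongs to $\mathcal Q_\alpha^{\mathrm{NI}}$. The noise variance is $v=\E|\xi_t|^2=36/\alpha^2$.

The estimator uses wavelet energies at scales tuned to the noise level, as \citet{gh} do for additive noise. Let $m$ be a power of two and $N_m=\lfloor n/(2m)\rfloor$. For $b\le N_m$, the Haar vector $\psi_{m,b}\in\mathbb R^n$ equals $1$ on the first half of the block $\{2m(b-1)+1,\dots,2mb\}$, equals $-1$ on its second half, and vanishes elsewhere. Define
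$$
\hat\mu_m=\frac1{N_m}\sum_{b=1}^{N_m}|\psi_{m,b}^\top Z|^2-2mv,\qquad \hat\mu=\sum_{m\in\mathcal M}m^{-3/2}\hat\mu_m,\qquad \mu(H)=\E_H\hat\mu .
$$
Here $\mathcal M$ consists of the powers of two in
$$[m_0,2m_0),\qquad[m_0\alpha^{-2},2m_0\alpha^{-3})\qquad\text{or}\qquad[m_0\alpha^{-\gamma},2m_0\alpha^{-\gamma}),$$
according as $H_0<3/4$, $H_0=3/4$ or $H_0>3/4$, and $m_0$ is a large constant. Finally, $\hat H$ minimizes $|\mu(H)-\hat\mu|$ over $[H_0,H_1]$.

\begin{theorem}\label{thm:hurstup}
There are constants $m_0,C_0,C$, depending only on $H_0$ and $H_1$, such that for all $\alpha\in(0,1]$ and all $n$ with $nJ_\alpha\ge C_0\Lambda^4$,
$$\sup_{H\in[H_0,H_1]}\E_H(\hat H-H)^2\le\frac{C}{nJ_\alpha}.$$
\end{theorem}

We use the complex exponential because $|\psi_{m,b}^\top\exp(\ii X)|$ is unchanged when a constant is added to the observations of the block. The slow drift of the local mean, which is typical of long memory, therefore does not inflate the variance.

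\section{No Mechanism is More Informative than a Subsample}

We first state the general inequality and then use it to show that the procedures of Section~\ref{sec:upper} are optimal.

\subsection{Subsampling Inequality for Dependent Data}

For $\alpha>0$, let
$$\eta_\alpha=1-\frac1{e^\alpha+e^{-\alpha}-1}.$$
Comparing power series gives $e^\alpha+e^{-\alpha}-1\le e^{\alpha^2}$, and so $\eta_\alpha\le\alpha^2\wedge1$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $\alpha>0$ and $Q\in\mathcal Q_\alpha$. Let $S\sim\Sub(\eta)$ with $\eta_\alpha\le\eta\le1$.
\begin{enumerate}
\item[i)] For every joint law of $(U,X)$,
$$\mmse(U\mid Z)\ge\mmse(U\mid S,X_S).$$
\item[ii)] For all laws $P,P'$ on $\mathcal X^n$,
$$\KL(P^Z,P'^Z)\le\E\,\KL(P_S,P'_S),\qquad \TV(P^Z,P'^Z)^2\le\E\,\TV(P_S,P'_S).$$
\item[iii)] For every model $\mathcal P$ dominated by a $\sigma$-finite measure and every bounded parameter $\vartheta:\mathcal P\to\mathbb H$,
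$$\mathcal R(\mathcal Q_\alpha)\ge\mathcal R^{\mathrm{sub}}(\eta).$$
\end{enumerate}
\end{theorem}

\emph{Sketch of proof.} We look for a variable that is orthogonal to every function of $Z$ and is well correlated with $U$. Let $R_i$ be the factor by which the likelihood of the transcript changes when $X_i$ is replaced by $x^\circ$. Weighting by $\prod_{i\notin A}R_i$ removes from the transcript all dependence on the individuals outside $A$. The residual $U-\E[U\mid X_A]$, weighted in this way, is therefore orthogonal to the transcript. We combine these residuals with weights that are affine in each $R_i$ and have mean $\Pr(S=A)$. The second moment of the combination is controlled because $R_i$ has variance at most $e^\alpha+e^{-\alpha}-2\approx\alpha^2$, and because interaction leaves the mean of every product of distinct $R_i$ equal to one.

\medskip
The rate $\eta_\alpha$ is optimal within a factor of four for every $\alpha$. Indeed, if $n=1$ and $U=X_1$ is a uniform sign, binary randomized response gives $\mmse(U\mid Z)=1-\tanh^2(\alpha/2)$, while $\eta_\alpha\le4\tanh^2(\alpha/2)$. In this example the transcript predicts the sign with an advantage of order $\alpha$, and the subsample with an advantage of order $\alpha^2$. Thus a transcript cannot in general be simulated from the subsample, and the theorem does not extend to all losses.

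Together with Theorem~\ref{thm:rr}, we obtain a two-sided comparison.

\begin{corollary}\label{cor:finite}
Suppose that $\mathcal X$ has $d\ge 2$ elements and that every $P\in\mathcal P$ satisfies \eqref{eq:nonnull}. For every bounded parameter, every $n$ and every $\alpha\in(0,1]$,
$$\mathcal R^{\mathrm{sub}}(\alpha^2)\le\mathcal R(\mathcal Q_\alpha)\le\mathcal R(\mathcal Q_\alpha^{\mathrm{NI}})\le\mathcal R^{\mathrm{sub}}\big(\delta\alpha^2/(3d)\big).$$
\end{corollary}

On general spaces the lower bound need not be attained. In nonparametric density estimation, for instance, privacy changes the rate already at $\alpha=1$ \citep{djw}. By Theorem~\ref{thm:rr}~i), the gap is at most the cost of $1$-LDP on a subsample of comparable rate.

For Gaussian data the subsampled divergence is easy to bound.

\begin{corollary}\label{cor:gauss}
Let $P=\mathcal N(0,\Sigma)$ and $P'=\mathcal N(0,\Sigma')$, where all eigenvalues of $\Sigma$ and $\Sigma'$ are at least $\kappa>0$. For $\alpha\in(0,1]$ and every $Q\in\mathcal Q_\alpha$,
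$$\KL(P^Z,P'^Z)\le\frac1{4\kappa^2}\Big\{\alpha^2\sum_i(\Sigma_{ii}-\Sigma'_{ii})^2+\alpha^4\sum_{i\ne j}(\Sigma_{ij}-\Sigma'_{ij})^2\Big\}.$$
\end{corollary}

Theorem~2 of \citet{ilr}, on which their $n\alpha^4$ lower bounds rest, corresponds to a sequential mechanism and two Toeplitz matrices that differ at a single lag.

\subsection{The Privacy Exponent of Mixing Processes}

Let $P,P'$ and $\beta$ be as in Section~\ref{sec:mixup}. Let $n^*(\alpha)$ be the smallest $n$ for which some $Q\in\mathcal Q_\alpha$ admits a test of $P$ against $P'$ with both error probabilities at most $1/3$.

\begin{theorem}\label{thm:mixing}
Let $P$ and $P'$ have order $k$, and suppose that $\beta(j)\to0$. Put $M_1=1$ and $M_k=2(k-1)\sum_{j\ge1}j^{k-2}\beta(j)$ for $k\ge2$, and suppose that $M_k<\infty$. For all $\alpha\in(0,1]$ and $Q\in\mathcal Q_\alpha$,
$$\TV(P^Z,P'^Z)^2\le M_k\,n\alpha^{2k}.$$
Moreover, $n^*(\alpha)\asymp\alpha^{-2k}$, with constants that depend only on $P$ and $P'$.
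\end{theorem}

Two distinct Gaussian processes with the same mean and variance have order $2$. So do two distinct stationary Markov chains with the same invariant law. Every order $k\ge2$ occurs, as the following example shows. Toss a fair coin at each time, and form a block wherever one head is followed by $k-1$ tails. Then draw independent uniform signs, conditioned to have product one in each block. This finitely dependent process agrees with independent signs on all sets of fewer than $k$ times, but $\E[X_1\cdots X_k]=2^{-k}$.

\subsection{Long Memory Lowers the Cost of Privacy}

We return to the setting of Section~\ref{sec:hurstup}.

\begin{theorem}\label{thm:hurstlow}
There is a constant $c>0$, depending only on $H_0$ and $H_1$, such that for all $\alpha\in(0,1]$ and all $n$ with $nJ_\alpha\ge\Lambda^4$,
$$\inf_{Q\in\mathcal Q_\alpha}\inf_{\tilde H}\sup_{H\in[H_0,H_1]}\E_H(\tilde H-H)^2\ge\frac c{nJ_\alpha}.$$
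\end{theorem}

With Theorem~\ref{thm:hurstup}, this gives the minimax rate, logarithms included. The threshold $3/4$ is the point where the covariances cease to be square summable. Above it, distant pairs in the subsample together carry more information than close pairs. In particular, for $H_0>3/4$ the index can be estimated consistently even in regimes where $n\alpha^4\to0$, although the law of a single observation does not depend on it.

\appendix
\section{Proofs}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|W\|_p=(\E|W|^p)^{1/p}$. The proof of Theorem~\ref{thm:main} in Section~\ref{app:main} does not depend on the proofs before it.

\subsection{Proof of Theorem~\ref{thm:rr}}

\emph{Privacy.} In case i), let $q$ and $q'$ be the $\nu_i$-densities of $K_i(\cdot\mid x)$ and $K_i(\cdot\mid x')$. Then $e^{-1}\le q\le e$ and $q'\ge q/e$, so $q-q'\le e-1$. It follows that
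$$\frac{\lambda q+1-\lambda}{\lambda q'+1-\lambda}\le1+\frac{\lambda(e-1)}{1-\lambda}\le1+\alpha\le e^\alpha .$$
In case ii), the likelihood ratio is at most $1+d\lambda/(1-\lambda)\le1+\alpha$.

\emph{Risk.} In both cases, the conditional law of $Y_i$ given $(Y_j)_{j\ne i}$ has a $\nu_i$-density bounded below by a constant $c\le1$, namely $c=1/e$ and $c=d\delta$. In both cases the stated sampling rate $\eta$ is at most $c\lambda^2$.

Let $V_i=Y_i$ if $i\in S$, and let $V_i$ be a blank symbol otherwise. Fix $i$ and condition on $W=(Z_1,\dots,Z_{i-1},V_{i+1},\dots,V_n)$. Since $W$ is a randomized function of $(Y_j)_{j\ne i}$, the conditional density $p$ of $Y_i$ satisfies $p\ge c$. Put $u(y)=\E[U\mid W,Y_i=y]-\E[U\mid W]$.

Observing $V_i$ lowers the conditional mean squared error by $\eta\int\|u\|^2p\,\dd\nu_i$. The variable $Z_i$ has conditional density $\lambda p+1-\lambda$, and observing it shifts the conditional mean of $U$ by $\lambda pu/(\lambda p+1-\lambda)$. It therefore lowers the error by
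$$\int\frac{\lambda^2p}{\lambda p+1-\lambda}\|u\|^2p\,\dd\nu_i\ \ge\ c\lambda^2\int\|u\|^2p\,\dd\nu_i .$$
Thus $\mmse(U\mid W,Z_i)\le\mmse(U\mid W,V_i)$. Chaining these inequalities over $i=1,\dots,n$ gives $\mmse(U\mid Z)\le\mmse(U\mid V_1,\dots,V_n)$. \BlackBox

\subsection{Proof of Proposition~\ref{prop:test}}

Different summands of $\hat p$ involve different noise variables. Given $X$, they are independent, with means $\prod_j\mathbf 1(X_{i+t_j}\in A_j)$ and second moments at most $(1+2k^2/\alpha^2)^k$. Hence $\hat p$ is unbiased, and
$$\mathrm{Var}(\hat p)\le\frac{(3k^2)^k}{(n-t_k)\alpha^{2k}}+\mathrm{Var}\Big(\frac1{n-t_k}\sum_{i=1}^{n-t_k}\prod_{j=1}^k\mathbf 1(X_{i+t_j}\in A_j)\Big).$$
The last term does not depend on $\alpha$. It tends to zero as $n\to\infty$, because two summands at distance $l>t_k$ have covariance at most $\beta(l-t_k)$. Since $n\ge C\alpha^{-2k}\ge C$, Chebyshev's inequality gives the claim when $C$ is large. \BlackBox

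\subsection{Proof of Theorem~\ref{thm:hurstup}}

All bounds are uniform in $H\in[H_0,H_1]$. Once $m_0$ is fixed, a large enough $C_0$ ensures $n\ge2\max\mathcal M$, so that $N_m\asymp n/m$ for $m\in\mathcal M$.

\emph{Step 1: the mean.} For $j\ge2$ we have $\sigma_j=H(2H-1)\int_{-1}^1(1-|u|)(j+u)^{2H-2}\dd u$. Thus, for all $j\ge0$,
$$0\le\sigma_j\lesssim(1+j)^{2H-2},\qquad|\partial_H\sigma_j|\lesssim(1+j)^{2H-2}\log(2+j).$$
Let $\psi=\psi_{m,1}$. Its entries sum to zero. A sum of $l$ consecutive observations has variance $l^{2H}$, so $\mathrm{Var}(\psi^\top X)=(4-4^H)m^{2H}$. Since $\E e^{\ii(X_s-X_t)}=e^{\sigma_{s-t}-1}$, we get
$$\mu_m(H):=\E_H\hat\mu_m=e^{-1}\big\{(4-4^H)m^{2H}+\varepsilon_m\big\},\qquad\varepsilon_m=\sum_{s,t}\psi_s\psi_t\,(e^{\sigma_{s-t}}-1-\sigma_{s-t}).$$
The remainder satisfies, as $m\to\infty$,
$$|\varepsilon_m|+|\partial_H\varepsilon_m|\lesssim m\log m\sum_{j=0}^{2m}(1+j)^{4H-4}\lesssim(m+m^{4H-2})\log^2m=o(m^{2H}).$$
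We may therefore choose $m_0\ge2$ so that $\mu_m\asymp m^{2H}$ and $\partial_H\mu_m\gtrsim\mu_m\log m$ for all $m\ge m_0$. With $D=\log\min\mathcal M$, this gives
\begin{equation}\label{eq:mean}
\mu(H)\asymp\sum_{m\in\mathcal M}m^{2H-3/2},\qquad\partial_H\log\mu(H)\gtrsim D .
\end{equation}

\emph{Step 2: fluctuations due to the data.} For $x\in\mathbb R^n$, let
$$F_m(x)=\Big(\sum_{b=1}^{N_m}|\psi_{m,b}^\top\exp(\ii x)|^2\Big)^{1/2}.$$
The vectors $\psi_{m,b}$ are orthogonal with norm $\sqrt{2m}$, so $F_m$ is $\sqrt{2m}$-Lipschitz. Let $\Pi$ be the orthogonal projection onto the vectors that are supported on the $N_m$ blocks and sum to zero on each of them. Adding a constant on a block does not change $F_m$, and hence $F_m(x)=F_m(\Pi x)$.

We now bound the covariance of $\Pi X$. We have $\sigma_j=(2\pi)^{-1}\int_{-\pi}^\pi g(\omega)e^{\ii j\omega}\dd\omega$ with
$$g(\omega)=2\sin(\pi H)\Gamma(2H+1)(1-\cos\omega)\sum_{l\in\mathbb Z}|\omega+2\pi l|^{-2H-1};$$
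see \citet[Chapter 2]{beran}. Separating the term $l=0$ shows that, for $0<|\omega|\le\pi$,
\begin{equation}\label{eq:spec}
g(\omega)\asymp|\omega|^{1-2H},\qquad|\partial_Hg(\omega)|\lesssim|\omega|^{1-2H}\log(e\pi/|\omega|).
\end{equation}
Let $u$ lie in the range of $\Pi$ and put $w_t=\sum_{s\le t}u_s$. Since $w$ vanishes at the end of each block, $|w|\le2m|u|$. The Fourier transforms satisfy $\hat u(\omega)=(1-e^{\ii\omega})\hat w(\omega)$, so $|\hat u(\omega)|\le|\omega||\hat w(\omega)|$. We use this for $|\omega|\le1/m$, and $g\lesssim m^{2H-1}$ elsewhere, to obtain
$$\mathrm{Var}(u^\top X)=\frac1{2\pi}\int|\hat u|^2g\lesssim m^{2H-3}|w|^2+m^{2H-1}|u|^2\lesssim m^{2H-1}|u|^2 .$$
Thus $F_m=F_m(X)$ is a function of a standard Gaussian vector with Lipschitz constant $L\lesssim m^H$. Gaussian concentration, $\Pr(|F_m-\E F_m|>t)\le2e^{-t^2/(2L^2)}$, gives $\|F_m-\E F_m\|_8\lesssim m^H$. Also $\E F_m^2=N_m\mu_m$. Factoring $F_m^2-(\E F_m)^2$ and applying H\"older's inequality, we conclude that
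\begin{equation}\label{eq:F}
\|F_m\|_8\lesssim N_m^{1/2}m^H,\qquad\|F_m^2-\E F_m^2\|_4\lesssim N_m^{1/2}m^{2H}.
\end{equation}

\emph{Step 3: fluctuations due to the noise.} We use the inequalities of \citet{whittle}. If $\zeta$ has independent, identically distributed, centered real entries, then for any vector $a$ and any matrix $B$,
$$\|a^\top\zeta\|_4\lesssim\|\zeta_1\|_4|a|,\qquad\|\zeta^\top B\zeta-\E\zeta^\top B\zeta\|_4\lesssim\|\zeta_1\|_8^2\|B\|_F .$$
Expanding the squares gives
$$\hat\mu-\mu(H)=\sum_{m\in\mathcal M}\frac{m^{-3/2}}{N_m}\Big\{F_m^2-\E F_m^2+2\,\mathrm{Re}(a_m^*\xi)\Big\}+\big(\xi^*B\xi-\E\xi^*B\xi\big),$$
where
$$a_m=\sum_b\{\psi_{m,b}^\top\exp(\ii X)\}\psi_{m,b},\qquad B=\sum_{m\in\mathcal M}\frac{m^{-3/2}}{N_m}\sum_b\psi_{m,b}\psi_{m,b}^\top .$$
We have $|a_m|=\sqrt{2m}F_m$. Conditioning on $X$ and using \eqref{eq:F} gives $\|\mathrm{Re}(a_m^*\xi)\|_4\lesssim(vmN_m)^{1/2}m^H$. Haar vectors of different scales are orthogonal, so $\|B\|_F^2=\sum_m4/(mN_m)\lesssim|\mathcal M|/n$. By \eqref{eq:mean} and \eqref{eq:F}, the relative error $\rho=\|\hat\mu-\mu(H)\|_4/\mu(H)$ satisfies
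$$
n\rho^2\lesssim\max_{m\in\mathcal M}\big(m+vm^{2-2H_0}\big)+v^2|\mathcal M|\Big(\sum_{m\in\mathcal M}m^{2H_0-3/2}\Big)^{-2}.
$$
We evaluate this in the three cases.
\begin{itemize}
\item If $H_0<3/4$, then $n\rho^2\lesssim\alpha^{-4}$ and $D\asymp1$.
\item If $H_0=3/4$, then $|\mathcal M|\asymp D\asymp\Lambda$, and $n\rho^2\lesssim\alpha^{-7/2}+\alpha^{-4}/\Lambda\lesssim\alpha^{-4}/\Lambda$.
\item If $H_0>3/4$, then $v\asymp m^{2H_0-1}$ for the only $m\in\mathcal M$. Hence $n\rho^2\lesssim m\asymp\alpha^{-\gamma}$, and $D\asymp\Lambda$.
\end{itemize}
In every case, $\rho^2\lesssim D^2/(nJ_\alpha)$.

\emph{Step 4: inversion.} The value $\mu(\hat H)$ is the projection of $\hat\mu$ onto $[\mu(H_0),\mu(H_1)]$. On the event $|\hat\mu-\mu(H)|\le\mu(H)/2$, \eqref{eq:mean} gives
$$D|\hat H-H|\lesssim|\log\mu(\hat H)-\log\mu(H)|\le2|\hat\mu-\mu(H)|/\mu(H).$$
The complementary event has probability at most $16\rho^4$. Therefore
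$$\E_H(\hat H-H)^2\lesssim\frac{\rho^2}{D^2}+\rho^4\lesssim\frac1{nJ_\alpha}\Big(1+\frac{\Lambda^4}{nJ_\alpha}\Big)\lesssim\frac1{nJ_\alpha}.$$
\BlackBox

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We need three lemmas. The first is the usual product form of the likelihood of a transcript, and it is the only property of the mechanism that we use.

\begin{lemma}\label{lem:product}
Let $Q\in\mathcal Q_\alpha$ and $Q^\circ=Q(\cdot\mid x^\circ,\dots,x^\circ)$. There are measurable functions $r_i$ with values in $[e^{-\alpha},e^\alpha]$ and with $r_i(\cdot,x^\circ)=1$ such that, for all $x\in\mathcal X^n$,
$$Q(\dd z\mid x)=\prod_{i=1}^nr_i(z,x_i)\,Q^\circ(\dd z).$$
\end{lemma}

\begin{proof}
For $y\in\mathcal X$, let $\ell_t(z_{0:t},y)$ be the density of the absolutely continuous part of $Q_t(\cdot\mid y,z_{0:t-1})$ with respect to $Q_t(\cdot\mid x^\circ,z_{0:t-1})$. The spaces are standard Borel, so we can take it jointly measurable and equal to one when $y=x^\circ$. By \eqref{eq:ldp}, $Q(\cdot\mid x)\ll Q^\circ$. By the chain rule, its density is $\prod_t\ell_t(z_{0:t},x_{i_t})$.

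Put $r_i(z,y)=\prod_{t:\,i_t=i}\ell_t(z_{0:t},y)$. Then $r_i(\cdot,y)$ is the density of the transcript when the $i$-th input is $y$ and all others are $x^\circ$. By \eqref{eq:ldp}, it lies in $[e^{-\alpha},e^\alpha]$ outside a $Q^\circ$-null set. Truncating each $r_i$ to this interval changes the product, for any fixed $x$, only on a null set.
\end{proof}

A function is called multi-affine if it is affine in each coordinate separately. The rounding step in the next proof is adapted from \citet{kov}.

\begin{lemma}\label{lem:round}
Let $R$ be a random vector in $[e^{-\alpha},e^\alpha]^n$ with $\E\prod_{i\in B}R_i=1$ for all $B\subseteq[n]$. Let $Y_1,\dots,Y_n$ be independent, with mean one and finite variance at least $e^\alpha+e^{-\alpha}-2$. Then every multi-affine $G:\mathbb R^n\to\mathbb H$ satisfies $\E\|G(R)\|^2\le\E\|G(Y)\|^2$.
\end{lemma}

\begin{proof}
Given $R$, draw $\tilde R_i\in\{e^{-\alpha},e^\alpha\}$ independently with means $R_i$. Then $\E[G(\tilde R)\mid R]=G(R)$, and Jensen's inequality gives $\E\|G(R)\|^2\le\E\|G(\tilde R)\|^2$.

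We also have $\E\prod_{i\in B}\tilde R_i=1$ for all $B$. Every function on $\{e^{-\alpha},e^\alpha\}^n$ is a linear combination of these products, so their means determine the law of $\tilde R$. Consequently the $\tilde R_i$ are independent with mean one. Their variance is $(e^\alpha-1)(1-e^{-\alpha})=e^\alpha+e^{-\alpha}-2$. Writing $G(y)=\sum_Bc_B\prod_{i\in B}(y_i-1)$, we obtain by orthogonality
\[\E\|G(\tilde R)\|^2=\sum_B\|c_B\|^2\prod_{i\in B}\mathrm{Var}(\tilde R_i)\le\sum_B\|c_B\|^2\prod_{i\in B}\mathrm{Var}(Y_i)=\E\|G(Y)\|^2.\qedhere\]
\end{proof}

The third lemma is a classical form of the minimax theorem.

\begin{lemma}\label{lem:minimax}
In a dominated experiment, the minimax quadratic risk for a bounded $\mathbb H$-valued parameter is the supremum of the Bayes risks over finitely supported priors.
\end{lemma}

\begin{proof}
Let $\nu$ be a dominating probability measure. By projection, it is enough to consider estimators with values in a closed ball that contains the range of the parameter. They form a convex, weakly compact subset of $L_2(\nu;\mathbb H)$. On this set, the risk averaged over a finitely supported prior is convex and, by dominated convergence, norm continuous. It is therefore weakly lower semicontinuous. It is also affine in the prior. The theorem of \citet{fan} allows the infimum and the supremum to be exchanged for a function that is convex and lower semicontinuous on a compact convex set in the first argument and concave in the second.
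\end{proof}

\emph{Proof of i).} If $\eta=1$, the claim holds because $U$ and $Z$ are independent given $X$. Let $\eta<1$. For $A\subseteq[n]$, put $e_A=U-\E[U\mid X_A]$. Then
$$M:=\mmse(U\mid S,X_S)=\sum_{A\subseteq[n]}\Pr(S=A)\,\E\|e_A\|^2 .$$
Let $R_i=1/r_i(Z,X_i)$ and $R_B=\prod_{i\in B}R_i$. Let $X^{(B)}$ be the vector $X$ with its coordinates in $B$ replaced by $x^\circ$. By Lemma~\ref{lem:product}, for any square-integrable $F(Z)$,
\begin{equation}\label{eq:tilt}
\E[R_BF(Z)\mid U,X]=\int F(z)\prod_{i\notin B}r_i(z,X_i)\,Q^\circ(\dd z)=\int F(z)\,Q(\dd z\mid X^{(B)}).
\end{equation}
The right-hand side depends only on $(X_i)_{i\notin B}$. Taking $F=1$ gives
\begin{equation}\label{eq:one}
\E[R_B\mid U,X]=1\qquad\text{for all }B\subseteq[n].
\end{equation}
Define
$$w_A(y)=\prod_{i\notin A}\{(1-\eta)y_i\}\prod_{i\in A}\{1-(1-\eta)y_i\},\qquad G(y)=\sum_{A\subseteq[n]}w_A(y)\,e_A,\qquad\Psi=G(R).$$
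The function $G$ is multi-affine, and its coefficients are functions of $(U,X)$. We establish three properties of $\Psi$.

(a) \emph{$\Psi$ is orthogonal to the transcript.} The weight $w_A(R)$ is a linear combination of products $R_B$ with $B\supseteq[n]\setminus A$. For such $B$, the right-hand side of \eqref{eq:tilt} is a function of $X_A$, and so it is orthogonal to $e_A$. Hence $\E\langle\Psi,F(Z)\rangle=0$ for every square-integrable $\mathbb H$-valued $F(Z)$.

(b) \emph{$\E\langle\Psi,U\rangle=M$.} By \eqref{eq:one}, $\E[w_A(R)\mid U,X]=w_A(1,\dots,1)=\Pr(S=A)$. Moreover, $\E\langle e_A,U\rangle=\E\|e_A\|^2$.

(c) \emph{$\E\|\Psi\|^2\le M$.} Let $Y_i=\mathbf 1(i\notin S)/(1-\eta)$. These variables are independent with mean one. Their variance $\eta/(1-\eta)$ is at least $e^\alpha+e^{-\alpha}-2$, because $\eta\ge\eta_\alpha$. We have $w_A(Y)=\mathbf 1(S=A)$, so that $G(Y)=e_S$. By \eqref{eq:one}, Lemma~\ref{lem:round} applies conditionally on $(U,X)$. It gives $\E\|\Psi\|^2\le\E\|e_S\|^2=M$.

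Combining (a), (b) and (c) with the Cauchy--Schwarz inequality,
$$M=\E\big\langle\Psi,\,U-\E[U\mid Z]\big\rangle\le M^{1/2}\,\mmse(U\mid Z)^{1/2}.$$
This proves i).

\medskip
\emph{Proof of ii).} The passage from quadratic risks to divergences is standard; compare \citet{mp}. For $b\in(0,1)$ and two laws with densities $p,p'$, put
$$\chi_b=\int\frac{(p-p')^2}{bp+(1-b)p'}.$$
Let $U$ be Bernoulli with mean $b$. An observation with density $p$ when $U=1$ and $p'$ when $U=0$ has minimum mean squared error $b(1-b)-b^2(1-b)^2\chi_b$. We apply i) with $X\sim P$ when $U=1$ and $X\sim P'$ when $U=0$, and obtain
$$\chi_b(P^Z,P'^Z)\le\E\,\chi_b(P_S,P'_S).$$
Taylor's formula with integral remainder for $x\log x$ gives $\KL=\int_0^1(1-b)\chi_b\,\dd b$, where both sides may be infinite. This yields the first inequality. The second follows from $\TV^2\le\chi_{1/2}/4\le\TV$, which holds by the Cauchy--Schwarz inequality and because $|p-p'|\le p+p'$.

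\medskip
\emph{Proof of iii).} Draw $P$ from a finitely supported prior and take $U=\vartheta(P)$. By i), the maximal risk of any private procedure is at least the Bayes risk of this prior in the subsampled experiment. That experiment is dominated, so Lemma~\ref{lem:minimax} completes the proof. \BlackBox

\subsection{Proof of Corollary~\ref{cor:finite}}

The first inequality is Theorem~\ref{thm:main}~iii), and the second holds because $\mathcal Q_\alpha^{\mathrm{NI}}\subset\mathcal Q_\alpha$. Condition \eqref{eq:nonnull} is a family of linear inequalities in the probabilities $P(\{x\})$, so it is preserved under mixtures. The mechanism of Theorem~\ref{thm:rr}~ii) does not depend on the prior. By that theorem, each of its Bayes risks is at most $\mathcal R^{\mathrm{sub}}(\delta\alpha^2/(3d))$. Lemma~\ref{lem:minimax} gives the third inequality. \BlackBox

\subsection{Proof of Corollary~\ref{cor:gauss}}

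For $A\subseteq[n]$, write $\Sigma_A$ for the principal submatrix, and put $\Delta=\Sigma-\Sigma'$. The divergence $\KL(P_A,P'_A)$ is half the first-order Taylor remainder of $-\log\det$ at $\Sigma'_A$, evaluated at $\Sigma_A$. The eigenvalues of $V_t=\Sigma_A'+t\Delta_A$ are at least $\kappa$ for $t\in[0,1]$. Therefore
$$\KL(P_A,P'_A)=\frac12\int_0^1(1-t)\,\|V_t^{-1/2}\Delta_AV_t^{-1/2}\|_F^2\,\dd t\le\frac{\|\Delta_A\|_F^2}{4\kappa^2}.$$
For $S\sim\Sub(\alpha^2)$ and any matrix $\Delta$,
\begin{equation}\label{eq:frob}
\E\|\Delta_S\|_F^2=\alpha^2\sum_i\Delta_{ii}^2+\alpha^4\sum_{i\ne j}\Delta_{ij}^2 .
\end{equation}
It remains to apply Theorem~\ref{thm:main}~ii). \BlackBox

\subsection{Proof of Theorem~\ref{thm:mixing}}

Let $S\sim\Sub(\alpha^2)$. If $k=1$, then $\E\,\TV(P_S,P_S')\le\Pr(S\ne\emptyset)\le n\alpha^2$.

Now let $k\ge2$, and list the points of $S$ in increasing order. In every run of $k$ successive points, mark one largest gap. Cut $S$ at all marked gaps. Each resulting piece has fewer than $k$ points, so it has the same law under $P$ and $P'$.

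Under either hypothesis, the joint law of the pieces is within total variation distance $\sum\beta(j)$ of the product of their laws, where the sum runs over the marked gaps and $j$ is the length of the gap. This follows by detaching one piece at a time and using the definition of $\beta$. The two product laws coincide, and each marked gap is the largest gap of some run. Hence
$$\TV(P_S,P'_S)\le2\sum_{\substack{s_1<\dots<s_k\\ s_1,\dots,s_k\in S}}\beta\Big(\max_{l<k}(s_{l+1}-s_l)\Big).$$
A given $k$-tuple lies in $S$ with probability $\alpha^{2k}$. At most $n(k-1)j^{k-2}$ tuples in $[n]$ have largest gap $j$. Thus $\E\,\TV(P_S,P_S')\le M_kn\alpha^{2k}$, and Theorem~\ref{thm:main}~ii) gives the first claim.

A test with both errors at most $1/3$ requires $\TV(P^Z,P'^Z)\ge1/3$. Therefore $n^*(\alpha)\ge\alpha^{-2k}/(9M_k)$. The upper bound is Proposition~\ref{prop:test}. \BlackBox

\subsection{Proof of Theorem~\ref{thm:hurstlow}}

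\emph{Step 1: reduction to the subsample.} Put $\epsilon=\{(H_1\wedge\frac34)-H_0\}/2$ if $H_0<3/4$, and $\epsilon=(H_1-H_0)/\Lambda$ otherwise. Give $H$ the prior density $(2/\epsilon)\sin^2\{\pi(H-H_0)/\epsilon\}$ on $[H_0,H_0+\epsilon]$. Its Fisher information is $4\pi^2/\epsilon^2\lesssim\Lambda^2\le nJ_\alpha$.

By Theorem~\ref{thm:main}~i), the private minimax risk is at least $\mmse(H\mid S,X_S)$ with $S\sim\Sub(\alpha^2)$. Given $S$, this is a smooth Gaussian model. If $\Sigma$ is the covariance matrix of $X$, the Fisher information of $(S,X_S)$ is
$$I(H)=\tfrac12\,\E\big\|\Sigma_S^{-1/2}(\partial_H\Sigma)_S\Sigma_S^{-1/2}\big\|_F^2 .$$
The van Trees inequality \citep{gl} gives $\mmse(H\mid S,X_S)\ge\{\E I(H)+4\pi^2/\epsilon^2\}^{-1}$, with the expectation taken under the prior. It thus suffices to prove that $I(H)\lesssim nJ_\alpha$ on $[H_0,H_0+\epsilon]$.

\emph{Step 2: splitting the frequencies.} For an even, real, integrable function $a$, let $\Tp(a)$ be the $n\times n$ matrix with entries $(2\pi)^{-1}\int_{-\pi}^\pi a(\omega)e^{\ii(s-t)\omega}\dd\omega$. Then $\Sigma=\Tp(g)$ and $\partial_H\Sigma=\Tp(h)$, where $h=\partial_Hg$. By \eqref{eq:spec}, the eigenvalues of $\Sigma$ are bounded away from zero. Since $\sigma_0=1$ for all $H$, we have $\int h=0$.

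Write $h=h_1+h_2$, where $h_1(\omega)=h(\omega)\mathbf 1(|\omega|<\omega_0)$ for some $\omega_0\in[0,1]$. Let $E_S$ be the matrix that embeds $\mathbb R^S$ in $\mathbb R^n$. The matrix $V=\Sigma^{1/2}E_S\Sigma_S^{-1/2}$ is an isometry, and
$$\Sigma_S^{-1/2}\Tp(h_1)_S\Sigma_S^{-1/2}=V^\top\Sigma^{-1/2}\Tp(h_1)\Sigma^{-1/2}V .$$
The contribution of $h_1$ is therefore at most its value for the full sample. For $h_2$, we use the lower bound on the eigenvalues, \eqref{eq:frob} and Parseval's identity. As $\int h_2=-\int h_1$, we obtain
\begin{equation}\label{eq:split}
I(H)\lesssim\big\|\Sigma^{-1/2}\Tp(h_1)\Sigma^{-1/2}\big\|_F^2+n\alpha^2\Big(\int h_1\Big)^2+n\alpha^4\int h_2^2 .
\end{equation}
If $H_0<3/4$, take $\omega_0=0$. Since $H\le H_0+\epsilon<3/4$, \eqref{eq:spec} gives $\int h^2\lesssim1$, and so $I(H)\lesssim n\alpha^4$, as required.

From now on, let $H_0\ge3/4$ and $\omega_0=\alpha^\gamma$. Then $\alpha^2=\omega_0^{2H_0-1}$. The choice of $\epsilon$ gives $\omega_0^{H_0-H}\lesssim1$, and the assumption $nJ_\alpha\ge\Lambda^4$ gives $n\omega_0\ge1$.

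\emph{Step 3: the first term.} For real even $a$ with $a^2/g$ integrable, the matrix
$$\begin{pmatrix}\Tp(g)&\Tp(a)\\ \Tp(a)&\Tp(a^2/g)\end{pmatrix}$$
is positive semi-definite, because its $2\times2$ symbol is. Taking the Schur complement gives $\Tp(a)\Sigma^{-1}\Tp(a)\preceq\Tp(a^2/g)$. We apply this with $a=h_1$ and then with $a=1$. With $K_n(u)=|\sum_{t=1}^ne^{\ii tu}|^2$, the first term of \eqref{eq:split} is at most
$$\tr\{\Tp(1/g)\Tp(h_1^2/g)\}=\frac1{4\pi^2}\int_{-\pi}^{\pi}\int_{-\pi}^\pi\frac{h_1(\omega)^2}{g(\omega)}\,\frac{K_n(u)}{g(\omega+u)}\,\dd u\,\dd\omega .$$
By \eqref{eq:spec} and periodicity, $1/g(\omega+u)\lesssim|\omega|^{2H-1}+|u|^{2H-1}$. Moreover, $\int K_n=2\pi n$, and the bound $K_n(u)\le n^2\wedge(\pi^2/u^2)$ gives $\int|u|^{2H-1}K_n(u)\,\dd u\lesssim n^{2-2H}$. Up to a constant, the trace is thus at most
$$\int_0^{\omega_0}\big(n+n^{2-2H}\omega^{1-2H}\big)\log^2(e\pi/\omega)\,\dd\omega\lesssim\big\{n\omega_0+(n\omega_0)^{2-2H}\big\}\Lambda^2\lesssim n\omega_0\Lambda^2 .$$

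\emph{Step 4: the other two terms.} By \eqref{eq:spec},
$$\alpha^2\Big(\int h_1\Big)^2\lesssim\omega_0^{2H_0-1}\,\omega_0^{4-4H_0}\Lambda^2\le\omega_0\Lambda^2$$
and
$$\alpha^4\int h_2^2\lesssim\omega_0^{4H_0-2}\Lambda^2\int_{\omega_0}^\pi\omega^{2-4H_0}\,\dd\omega\lesssim\begin{cases}\omega_0\Lambda^3,&H_0=3/4,\\ \omega_0\Lambda^2,&H_0>3/4.\end{cases}$$
Since $\gamma=4$ when $H_0=3/4$, all three terms of \eqref{eq:split} are $\lesssim nJ_\alpha$. \BlackBox

\end{document}
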